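# The WDVV relations for real symplectic sixfolds via the argument principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chen and Zinger's WDVV-type relations for the disc invariants of real symplectic sixfolds with an averager. Both relations are the argument principle for one explicit function on a compact surface of holomorphic discs.

## 1. Introduction

### 1.1 The theorem

Let $(X,\omega)$ be a compact connected symplectic sixfold with an anti-symplectic involution $\phi$. Let $L$ be a component of the fixed locus, with an orientation and a spin structure. Coefficients are rational unless stated otherwise, and subscripts $\pm$ denote eigenspaces of $\phi$.

An *averager* is a finite group $G$ of symplectomorphisms that commute with $\phi$, preserve $L$ and act trivially on $H_2(X)_-$, such that some $\psi\in G$ reverses the orientation of $L$. Fix $G$ and $\psi$.

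The map $H_2(X\setminus L)\to H_2(X)$ is onto. Its kernel is spanned by the class $\sigma$ of a small sphere linking $L$, and $\psi_*\sigma=-\sigma$. So every class in $H_2(X)_-$ has a unique $G$-invariant lift. By duality, $G$ acts trivially on
$$\mathcal H=H^0(X)\oplus H^2(X)_-\oplus H^4(X)_+\oplus H^6(X).$$
Let $(\mu_i)$ be a homogeneous basis of $\mathcal H$, let $(g^{ij})$ be the inverse of its Poincaré pairing matrix, and put $\mu_t=\sum t_i\mu_i$.

Write $\langle\cdots\rangle_A$ for the genus zero Gromov–Witten invariants of $X$. Write $\langle\cdots\rangle_{B,k}$ for the real invariants of [CZ], which extend those of Welschinger [W] and Solomon [S]. They count real rational curves of class $B$ with real circle in $L$, through $k$ points of $L$ and through cycles dual to the insertions. The signs are recalled in §2.4, and the other conventions are as follows.

- Two-dimensional cycles represent the $G$-invariant lifts.
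- If $k=0$, curves whose real circle is zero in $H_1(L;\mathbb Z_2)$ are omitted.
- $\langle1\rangle_{0,1}=1$, and all other real invariants with $B=0$ or with an insertion $1$ vanish.

Define
$$\Phi=\sum_{A,l}\frac{q^{A-\phi_*A}}{l!}\langle\mu_t^{\otimes l}\rangle_A,\qquad 
\Omega=\sum_{B,k,l}\frac{2^{1-l}q^Bu^k}{k!\,l!}\langle\mu_t^{\otimes l}\rangle_{B,k}.$$
Subscripts on $\Phi$ and $\Omega$ denote partial derivatives.

**Theorem** (Chen–Zinger). *Let $a,b$ be among the variables $t_i$, and let $c$ be one of the $t_i$ or $u$. Then*
$$\sum_{i,j}\Phi_{abi}\,g^{ij}\,\Omega_{jc}+\Omega_{ab}\,\Omega_{cu}
=\sum_{i,j}\Phi_{aci}\,g^{ij}\,\Omega_{jb}+\Omega_{ac}\,\Omega_{bu}.\tag{1}$$

Since $\Phi$ does not involve $u$, the case $c=u$ is the first equation of the main theorem of [CZ]. The remaining case is the second.

**Setting.** Chen and Zinger construct the invariants and prove the theorem in "the geometric situations when virtual techniques are not needed". We work in the same setting, made explicit as follows.

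> **(P)** For generic $J\in\mathcal J$, and along generic paths in $\mathcal J$, every nonconstant $J$-holomorphic sphere has $c_1>0$.

Here $\mathcal J$ is the space of tame almost complex structures with $\phi^*J=-J$, or a connected $G$-invariant open subset of it. Each coefficient of (1) involves bounded area, so $\mathcal J$ may depend on an area bound. This includes Fano threefolds with Kähler symmetries.

The manifolds that [CZ] sets aside are those with spherical classes of Chern number zero. If there is no such class of positive area, then $\omega=\lambda c_1$ on $\pi_2(X)$. For $\lambda\ge0$, (P) holds. For $\lambda<0$, a generic $J$ has no curves and (1) is trivial. It is remarked in [CZ], without details, that virtual classes extend the theory to Chern number zero. We do not carry out that extension either.

### 1.2 Earlier proofs and what is new

The relations were predicted by Alcolado [A], following Solomon. Two methods of proof are known.

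- The proof in [CZ], an 83-page paper that also relies on [C1], lifts two co-oriented bordisms from real Deligne–Mumford spaces to non-orientable spaces of real maps, cut along certain walls.
- Solomon and Tukachinsky [ST] use $A_\infty$ algebras, bounding cochains and geodesic operators. Chen [C2, C3] translated their method into geometric terms, Hirschi and Hugtenburg [HH] removed its regularity assumptions, and Kosloff [K] extended it to noncommutative coefficients. These works treat more general Lagrangians, and they need a further comparison of invariants to yield (1).

Alcolado also observed that the first equation implies the second when $\Omega_{uu}\ne0$; see [Z].

What is new here is the proof. It has three simplifications.

1. One function, $F=z_b\bar z_c$, gives both equations. No Deligne–Mumford bordisms or $A_\infty$ structures are needed.
2. We count discs through symmetrized cycles and impose the constraints so that the spaces stay even-dimensional. The sign analysis reduces to Lemma 1, and the powers of $2$ disappear.
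3. We average the final identity instead of the data. No $G$-invariant almost complex structure, and hence no $G$-equivariant transversality, is needed.

Several ingredients are borrowed. The condition $F\in\mathbb R$ is the geodesic condition of [ST], and winding numbers are used for moduli of discs in [PST]. Cancellation by conjugating a bubble is from [S, Cho, FOOO2]. Cancellation by $\psi$ is due to Mikhalkin (see [W]) and [CZ]. Treating the rigid part of a nodal curve as a constraint on the other part is also from [CZ]. No result of [CZ] is used.

## 2. Counting discs

### 2.1 Notation

A *constraint* is one of the following.

- A *real point* $p\in L$, of weight $1$.
- An *interior constraint*: a smooth map $h$ to $X$ from a closed oriented manifold of dimension $4$, $2$ or $0$. Its weight $|h|$ is $0$, $1$ or $2$ respectively. Those of weight $0$ are called *divisors*, and the others must miss $L$.

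We always impose an interior constraint in the symmetrized form
$$\hat h=\tfrac12\big(h+(-1)^{|h|}\,\phi\circ h\big).$$
That is, we take the fibre product with two copies of the domain of $h$, oriented as indicated, and multiply all counts by $\frac12$. If $h$ represents the dual of a class in $\mathcal H$, or an invariant lift, then $\hat h$ represents the same class.

A *problem* $P=(B;S)$ is a class $B$ and a finite set $S$ of constraints. Let $k$ be the number of real points in $S$ and $|S|$ the total weight. The *data* $\mathcal D$ are $J$ and the constraints.

A solution is a stable $J$-holomorphic disc with boundary on $L$ whose double has class $B$, with one marked point for each constraint. Boundary points may occur in any cyclic order. Its Maslov index is $c_1(B)$, which is even because $L$ is orientable. The space $M(P)$ of solutions with smooth domain has expected dimension $2d$, where
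$$d=\tfrac12c_1(B)-|S|.$$
We call solutions *rigid* if $d=0$. Let $M^\bullet(P)$ be the corresponding space with one extra, unconstrained boundary point.

Let $\gamma\in H_1(L;\mathbb Z_2)$ be the boundary class of a solution. Call the solution *admissible* if $k\ge1$ or $\gamma\neq0$. The boundary of an admissible disc cannot collapse to a point, so admissible solutions form a compact space. The *conjugate* of a disc $f$ is $z\mapsto\phi(f(\bar z))$. It solves the same problem and has the same $\gamma$.

### 2.2 Standard facts

Besides Gromov compactness, we use the following. A stable disc is *simple* if the nonconstant components of its double are somewhere injective and have distinct images.

**Transversality** [MS, Chs. 3 and 6; Cho]. For generic data, the simple solutions with $\alpha$ boundary nodes and $\beta$ interior nodes are cut out transversally, in dimension $2d-\alpha-2\beta$. A simple sphere $C$ moves in a family of dimension $c_1(C)$ if it is real, and $2c_1(C)$ otherwise. Incidence conditions on simple spheres that are distinct up to conjugation have their expected codimension. In generic one-parameter families the dimensions rise by one. (The usual proof varies $J$ near injective points. Away from the fixed locus, such a variation extends by $\phi$ to a real one.)

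**Gluing** [MS, Ch. 10; FOOO1, Ch. 7]. Near a transversally cut stratum, the moduli space is locally the product of the stratum with the gluing parameters. These lie in $[0,\varepsilon)$ for a boundary node and near $0\in\mathbb C$ for an interior node.

**Orientations** [FOOO1, Ch. 8; FOOO2, Theorems 1.1 and 1.3]. The orientation and spin structure of $L$ orient the space $\widetilde M$ of parametrized discs, with these properties.

- (O1) Constant discs have the orientation of $L$.
- (O2) Gluing two discs gives the fibre product orientation over $L$. Gluing a sphere gives the fibre product orientation over $X$, with the complex orientation on spheres.
- (O3) On discs of Maslov index $m$ with $k$ boundary and $l$ interior marked points, conjugation has sign $(-1)^{m/2+k+l}$.
- (O4) Reversing the orientation of $L$ reverses that of $\widetilde M$. Shifting the spin structure by $\kappa\in H^1(L;\mathbb Z_2)$ multiplies it by $(-1)^{\kappa(\gamma)}$.

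Our conventions are as follows; product formulas for orientations are identities of determinant lines. Discs with one interior and one boundary point, placed at $0$ and $1$ in the unit disc $\mathbb D$, are oriented as $\widetilde M$. Adding a marked point appends a factor $\mathbb D$ or $S^1$ with its standard orientation. This rule also orients the spaces with fewer points.

Starting from unmarked discs, we impose the constraints one at a time, by
$$M\times S^1=M(p)\times L,\qquad M\times\mathbb D\times\operatorname{dom}h=M(h)\times X .$$
All the spaces $M$ are even-dimensional, and the order of the constraints is irrelevant. Indeed, exchanging two real points exchanges two circles and two copies of $L$.

### 2.3 Three lemmas

**Lemma 1 (signs).**

(a) *Conjugation has sign $(-1)^d$ on $M(P)$ and $(-1)^{d+1}$ on $M^\bullet(P)$.*

(b) *With the outward normal first, a boundary stratum consisting of two discs is oriented as $M^\bullet(P_1)\times_LM^\bullet(P_2)$.*

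(c) *There is $\kappa\in H^1(L;\mathbb Z_2)$ such that $f\mapsto\psi\circ f$, from solutions for $\mathcal D$ to solutions for $\psi\mathcal D$, has sign $(-1)^{k+1+\kappa(\gamma)}$.*

*Proof.* (a) Combine (O3) with the signs of $\phi$. These are $+1$ on $L$, $-1$ on each factor $X$, and $(-1)^{|h|}$ on the domain of $\hat h$.

(b) Write $M^\bullet(P_i)=L\times Q_i$, where $Q_i$ is the space of discs through the image of the node. The claim is that $M=\mathbb R_{\rm out}\times L\times Q_1\times Q_2$. The factors $\mathbb R_{\rm out}\times L$, $Q_1$ and $Q_2$ are even-dimensional. So the claim is unaffected by adding or removing a constraint or an interior point on either disc.

We may therefore assume that each disc carries just one free interior point. On the glued disc, put these at $0$ and $r\in(0,1)$, so that $\partial_r$ points outward. By convention $M\times S^1=\widetilde M\times\mathbb D$. Turning the boundary point counterclockwise amounts to turning the second interior point clockwise. Since $\dim\widetilde M$ is odd,
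$$M=\widetilde M\times(-\partial_r)=\partial_r\times\widetilde M .$$
Now apply (O2).

(c) The map $\psi$ reverses the orientation of $L$ and shifts its spin structure by some $\kappa$. By (O4) this contributes $-(-1)^{\kappa(\gamma)}$. Each real point contributes a further $-1$. ∎

**Lemma 2 (multiple covers).** *Let the data be generic.*

(a) *If $d\le0$ and $B\ne0$, there are finitely many solutions, admissible or not. They are smooth and simple, and there are none if $d<0$. The same holds for stable spheres of class $A\neq0$ through interior constraints $S$, with $c_1(A)-|S|$ in place of $d$. These spheres are not real and miss $L$.*

(b) *Suppose $d=1$, or $d=0$ and the data vary in a generic one-parameter family. Then every admissible solution is simple, with one exception: $c_1(B)=4$, $S$ consists of one real point and divisors, and the solution lies over a single real curve with $c_1=2$.*

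*Proof.* Let $C_1,\dots,C_m$ be the irreducible curves in the image of the doubled solution, up to conjugation. Let $\delta_i$ be $c_1(C_i)$ if $C_i$ is real and $2c_1(C_i)$ otherwise. By (P), $\delta_i>0$. Each nonconstant component over $C_i$ contributes a positive multiple of $\delta_i$ to the Maslov index. So
$$x=c_1(B)-\sum\delta_i\ge0,$$
with equality only for simple solutions. Tuples $(C_i)$ meeting the constraints form a family of dimension at most $2d-x$, or one more if the data vary.

In (a) this forces $x=0$, and the same count applies to spheres. A node, or a sphere meeting $L$, would lower the dimension further. In particular no boundary can collapse, and compactness gives finiteness.

In (b), suppose $x\ge1$. The family then has dimension at most $1$, so no further condition of codimension $2$ can hold. Call $C_i$ *$L$-real* if it is real with real circle in $L$.

Some $C_i$ is $L$-real. Otherwise all disc components are constant, so $k\geq 1$, and some $C_i$ passes through a real point at a non-real parameter. That condition has codimension $4$ rather than $2$.

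All $C_i$ are $L$-real. This is because the image is connected, and an $L$-real curve meets a curve of another kind only in codimension at least $2$.

So all $\delta_i$ are even. Hence $x=2$, $d=1$, and the family is discrete. Two curves meet only in positive codimension, so $m=1$. It follows that $\delta_1=2$, $c_1(B)=4$ and $|S|=1$. The double covers $C_1$ twice, so $\gamma=0$, and admissibility gives $k=1$. ∎

For $d=0$ and $B\ne0$, let $n^\gamma(P)$ be the signed count of solutions with boundary class $\gamma$. Let $N(P)$ be the signed count of all admissible solutions.

**Lemma 3 (invariance).** *If $k\ge1$ or $\gamma\ne0$, then $n^\gamma(P)$ depends only on $B$, $k$, $\gamma$ and, multilinearly, on the classes of the $\hat h$. These classes are taken in $X$ for divisors and in $X\setminus L$ otherwise. Any data for which all solutions with boundary class $\gamma$ are smooth and transversally cut out compute $n^\gamma(P)$.*

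*Proof.* By Lemma 1(a), conjugate rigid discs have equal signs. So the signed sum of the discs is a closed $2$-cycle of class $\frac12n^\gamma(P)B$. Adding a divisor $h$ therefore multiplies the count by $\frac12\hat h\cdot B$, and we may assume there are no divisors.

Homology equals oriented bordism in dimensions $0$ and $2$. So it suffices to move $J$ and the real points along a generic path, or to change one constraint by a generic bordism in $X\setminus L$. By Lemma 2 the solutions form a compact $1$-manifold.

Its boundary points, apart from those at the two ends of the family, are pairs of discs. Neither disc is constant, since the real points stay distinct and the other constraints miss $L$. Hence $2d_i+1\ge0$. As $d_1+d_2=0$, both $d_i$ vanish. Fix one constraint and conjugate the disc that does not carry it. By Lemma 1(a,b), this cancels these boundary points in pairs.

For the last statement, perturb to generic data. By compactness and the implicit function theorem, the count does not change. ∎

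The last argument applies equally to the closed invariants.

### 2.4 The coefficients of $\Omega$

In [CZ], a real curve with points $z_i^+$ on $h_i$ is signed using its half containing $z_1^+$, with the conventions of §2.2. There is an extra factor $-1$ for each two-dimensional $h_i$ whose point lies in the other half.

A point of the other half lies on $h_i$ exactly when its conjugate lies on $\phi\circ h_i$. This exchange reverses the orientations of both the domain and $X$, so it causes no sign. The real invariant is thus the count of discs through $h_1,2\hat h_2,\dots,2\hat h_l$. By Lemma 1(a), $h_1$ can be replaced by $\hat h_1$. Hence
$$N(B;S)=2^{1-l}\langle h_1,\dots,h_l\rangle_{B,k}.$$
The case $l=0$ follows from the divisor relation.

So the numbers $N$ are exactly the derivatives of $\Omega$ at $t=u=0$. We extend the notation $N$ to $B=0$ and to the insertion $1$ accordingly.

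## 3. Proof of the theorem

Equation (1) is independent of the basis. So assume that $\mu_0=1$ and that each other $\mu_i$ is dual to an interior constraint, chosen in the invariant lift when it is two-dimensional.

We have $\partial_{t_0}\Omega=u$, and $\Phi_{0ij}$ is the Poincaré pairing. Hence $t_0$ does not occur in (1), and (1) is immediate if one of $a,b,c$ is $t_0$.

Each remaining Taylor coefficient of (1) corresponds to a problem $(B;S)$ with three distinguished constraints, again called $a,b,c$. Derivatives in $u$ correspond to real points. By the Leibniz rule, we must prove
$$\Sigma_b-\Sigma_c=\Delta_b-\Delta_c,\tag{2}$$
where
$$\Sigma_b=\sum_{\substack{a,b\in S_1,\ c\in S_2\\ A-\phi_*A+B_2=B}}\ \sum_{i,j}\langle S_1,\mu_i\rangle_A\,g^{ij}\,N(B_2;S_2,\mu_j),$$
$$\Delta_b=\sum_{\substack{a,c\in S_1,\ b\in S_2\\ B_1+B_2=B}}N(P_1)\,N(P_2^+).$$
Here $S=S_1\sqcup S_2$, $P_i=(B_i;S_i)$, and $P_2^+$ is $P_2$ with one more real point. In $\Sigma_b$ the set $S_1$ contains no real points. Exchanging $b$ and $c$ defines $\Sigma_c$ and $\Delta_c$.

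All terms vanish unless $d=1$, so assume $d=1$ and choose generic data $\mathcal D$. Call a quantity *odd* if it changes sign when $\mathcal D$ is replaced by $\psi\mathcal D$. Both sides of (2) are the same for $\mathcal D$ and $\psi\mathcal D$. **It therefore suffices to prove (2) up to odd terms**, and then add the identities for $\mathcal D$ and $\psi\mathcal D$.

We postpone the exceptional problem of Lemma 2(b) to Step 4.

### Step 1. The function

Let $Z$ be the space of admissible solutions. By Lemma 2 and gluing, $Z$ is a compact oriented surface. Its boundary consists of pairs of discs, together with finitely many corners. Sphere components occur only at finitely many interior points, each consisting of one disc and one sphere.

The *root* of a solution is the disc component that carries $a$, or to which the sphere carrying $a$ is attached. Collapse all other components to their attaching points on the root. Identify the root with $\mathbb D$ so that $a$ lands at $0$. Then $b$ and $c$ land at points $z_b,z_c\in\mathbb D$, defined up to a common rotation. So
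$$F=z_b\,\bar z_c:Z\to\mathbb C$$
is well defined and continuous. It vanishes exactly when $a$ shares a sphere with $b$ or $c$. The argument principle gives
$$\sum_{F=0}\operatorname{ind}F=\deg\big(\arg F:\partial Z\to S^1\big).\tag{3}$$
We show that the two sides of (3) are the two sides of (2), up to odd terms.

### Step 2. The winding number

Away from the corners, a point of $\partial Z$ is a root solving a problem $P_1$ and a bubble solving a problem $P_2$, with $d_1+d_2=1$. A nonconstant disc has $d_i\ge0$. By general position, a constant one carries exactly one constraint, a divisor, and so has $d_i=0$. There are thus two cases.

**Case $d_2=0$.** Conjugating the bubble preserves $F$. By Lemma 1(a,b) it reverses the orientation. So these strata contribute nothing.

**Case $d_1=0$.** A constant root carries only $a$, and then $F=1$. Otherwise the root is one of finitely many rigid discs. If $b$ and $c$ lie on the same component, then $F$ takes only finitely many values, and again nothing is contributed.

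Suppose that $c$ is on the root and $b$ is on the bubble, so that $z_b$ is the node. Fix a regular value $\theta$ of $\arg F$ that is not attained at a corner. Each rigid root has exactly one position of the node with $\arg F=\theta$. The bubble is then any solution of $P_2^+$, with the image of that node as the extra real point.

By the choice of $\theta$, these bubbles are smooth and transversally cut out, so Lemma 3 counts them. By Lemma 1(b), each pair contributes the product of its two signs. If $b$ and $c$ are exchanged, $\arg F$ turns the other way and the sign is opposite.

So a splitting in $\Delta_b$ contributes
$$\sum n^{\gamma_1}(P_1)\,n^{\gamma_2}(P_2^+),$$
and a splitting in $\Delta_c$ contributes the negative of this expression. The sum is over all $(\gamma_1,\gamma_2)$ if $k\ge1$, and over $\gamma_1\ne\gamma_2$ if $k=0$. It differs from $N(P_1)N(P_2^+)$ only by the following terms:

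- $n^0(P_1)\,N(P_2^+)$, present if $P_1$ has no real points;
- $-\sum_\gamma n^\gamma(P_1)\,n^\gamma(P_2^+)$, present if $k=0$.

Both are odd by Lemma 1(c). In the first, $n^0(P_1)$ changes sign and $N(P_2^+)$ is invariant. In the second, the two factors change by $-(-1)^{\kappa(\gamma)}$ and $(-1)^{\kappa(\gamma)}$.

Hence the right side of (3) is $\Delta_b-\Delta_c$ up to odd terms.

### Step 3. The zeros

Near a zero of $F$, the gluing parameter $\zeta\in\mathbb C$ is a coordinate on $Z$. By (O2), the orientation of $Z$ is the complex one multiplied by the sign $\epsilon$ of the nodal curve in the fibre product over $X$. If $b$ is on the sphere, then $z_b/\zeta$ has a nonzero limit as $\zeta\to0$, and likewise for $c$. This gives the indices.

| The sphere carries | $F$ is asymptotic to a multiple of | Index |
|---|---|---|
| $a,b$ but not $c$ | $\zeta$ | $\epsilon$ |
| $a,c$ but not $b$ | $\bar\zeta$ | $-\epsilon$ |
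| $a,b,c$ | $\zeta\bar\zeta$ | $0$ |

Fix the constraints $S_1$ on the sphere and the problem $(B_2;S_2)$ for the disc. It remains to show that, up to odd terms, the signed number of such nodal curves is
$$\sum_A\sum_{i,j}\langle S_1,\mu_i\rangle_A\,g^{ij}\,N(B_2;S_2,\mu_j),\tag{4}$$
where $A$ runs over the classes with $A-\phi_*A=B-B_2$.

Put $e=c_1(A)-|S_1|$, so that $e+d_2=1$. In each case below, one component sweeps out a cycle, which we use as a constraint on the other. The resulting count is the corresponding invariant. Indeed, each of its stable solutions gives a point of $Z$ with an interior node, and so is smooth and transversally cut out.

**Case $d_2\le0$.** The disc is rigid or constant. If it is constant, admissibility and general position force $S_2$ to be a single real point $p$. The possible images of the node form a closed cycle $V$, which is either the signed sum of the admissible rigid discs or the point $p$.

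The class of $V$ is dual to an element of $\mathcal H$, and $\mu_j(V)=N(B_2;S_2,\mu_j)$. This follows from the proof of Lemma 3 for rigid discs, and from (O1) for the point. The number of nodal curves is $\sum_A\langle S_1,V\rangle_A$, which is exactly (4).

**Case $e\le0$.** The sphere is rigid or constant. If it is constant, it carries just two constraints, since the stratum is discrete. The possible images of the node form a closed cycle $W$, which is either the signed sum of the rigid spheres or the intersection of those two constraints.

This cycle has dimension at most $2$, misses $L$, and satisfies $\mu_i(W)=\sum_A\langle S_1,\mu_i\rangle_A$. The number of nodal curves is $N(B_2;S_2,W)$; as in §2.4, symmetrizing $W$ does not change the count.

In $X$, the cycle $\hat W$ is dual to $\sum\langle S_1,\mu_i\rangle_A\,g^{ij}\mu_j$. If $\dim W=0$, this gives (4). If $\dim W=2$, the class of $\hat W$ in $X\setminus L$ differs from the invariant lift by a multiple $\tau$ of $\sigma$. The number of nodal curves is then (4) plus $N(B_2;S_2,\tau)$. Replacing $\mathcal D$ by $\psi\mathcal D$ replaces $W$ by $\psi W$, and hence $\tau$ by $-\tau$. So the extra term is odd.

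Hence the left side of (3) is $\Sigma_b-\Sigma_c$ up to odd terms. This proves (2) for all problems but the exceptional one.

### Step 4. The exceptional problem

Suppose that $c_1(B)=4$ and that $S$ consists of a real point $p$ and divisors. A non-simple solution lies over one of the finitely many real curves $C$ through $p$ with $c_1(C)=2$. By general position, the real circle of $C$ misses the divisors, and $C$ misses their pairwise intersections. So such a solution has one of two forms.

1. Its root is nonconstant, it has no spheres, and any other nonconstant component is a half of $C$.
2. It is a constant disc at $p$ with the simple sphere $C$ attached.

We perturb the equation on the root only. Parametrize the root so that $a$ lands at $0$ and $p$ lands at $1$. On it, replace $J$ by a generic nearby family $(J_z)_{z\in\mathbb D}$ of tame structures, not required to be real, that equals $J$ near $\partial\mathbb D$ and is constant near $0$. A sphere attached to the root at $z$ is now $J_z$-holomorphic. Everything else stays $J$-holomorphic.

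For generic domain-dependent structures, nonconstant maps are regular and meet incidence conditions transversally, whether or not they are simple [MS, §6.7]. By compactness, every new solution is close to an old one, so its other nonconstant components are simple. Near form 1, any other nonconstant disc is regular for $J$. Near form 2, the sphere is regular for the generic structure $J_0$. Thus the perturbed space $Z$ is a compact oriented surface, and (3) holds for it.

Step 2 is unchanged. Conjugating a bubble does not affect the root. A nonconstant rigid root must carry $p$, the only constraint of positive weight, so its equation does not depend on the position of the node. These roots are small deformations of the rigid $J$-discs, with the same signs.

In Step 3, the old zeros with nonconstant disc are simple. They are counted as before, and they persist with their signs. The zeros with constant disc are now the $J_0$-spheres through $S_1$ and $p$. Their number is $\sum_A\langle S_1,\mathrm{pt}\rangle_A$, which is (4).

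So (2) again holds up to the same odd terms. This proves the theorem. ∎
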